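\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\newcommand{\x}{\mathsf{x}}

\title{Linear-time uniform computations in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a nilpotent group of class $c$, given as part of the input by an arbitrary presentation on at most $r$ generators, we compute normal forms, kernels, centralizers and subgroup presentations, and solve the membership and conjugacy problems, in time $r^{O(c)}L$ and simultaneously in space $r^{O(c)}\log L$. Here $L$ is the input length, $r\ge2$, and all constants are absolute. Thus the time is linear when the rank and class are bounded, and polynomial when only the class is bounded. Compressed-word versions are also given. The exponent $O(c)$ is optimal under the Exponential Time Hypothesis, and with unbounded class the word problem is PSPACE-hard already for two-generator presentations of finite $2$-groups.
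\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical algorithmic problems have efficient solutions in every finitely generated nilpotent group. The known estimates continue to hold when the group is part of the input, provided that both its number of generators $r$ and its nilpotency class $c$ are bounded in advance. They say little when either parameter is allowed to grow.

In this paper we determine how the running time depends on $r$, on $c$, and on the input length $L$. We solve the problems studied by Macdonald, Myasnikov, Nikolaev and Vassileva \cite{MMNV} in time $r^{O(c)}L$ and space $r^{O(c)}\log L$, with no restriction on $r$ or $c$. We then construct short presentations of finite $2$-groups which show that the factor $r^{O(c)}$ in the time bound is necessary, unless the Exponential Time Hypothesis fails.

\subsection{Earlier work and summary of new results}

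Algorithms based on polycyclic generating sequences are described in \cite{Sim}. In a fixed nilpotent group the word problem is solvable in real time \cite{HR}, and a polynomial bound for membership was given in \cite{MNU}. Olshanskii and Shpilrain \cite{OS} evaluate words in a fixed unitriangular group in time $O(L\log^{(k)}L)$, for any iterate $\log^{(k)}$ of the logarithm. For abelian groups of unbounded rank, polynomial bounds follow from the work of Kannan and Bachem \cite{KB}.

The main result of \cite{MMNV} concerns the following six problems in a nilpotent group $G$.
\begin{enumerate}[(I)]
\item Find the Mal'cev coordinates of an element.
\item Decide whether $g\in\langle h_1,\dots,h_n\rangle$, and if so write $g$ in a standardized generating sequence of that subgroup.
\item Given pairs $(g_j,h_j)$ defining a homomorphism $\phi$ from $\langle g_1,\dots,g_n\rangle\le G$ to a second nilpotent group $G'$, find generators of $\ker\phi$ and a preimage of a given element of the image.
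\item Find a consistent nilpotent presentation of $\langle h_1,\dots,h_n\rangle$.
\item Find generators of the centralizer of an element.
\item Decide whether two elements are conjugate, and if so find a conjugator.
\end{enumerate}
For fixed $r$ and $c$, these are solved there in space $O(\log L)$ and time $O(L\log^3L)$. For inputs given by straight-line programs the time is $O(L^3)$ or $O(L^4)$, depending on the problem. Myasnikov and Wei\ss{} \cite{MW} placed the six problems in $\mathrm{TC}^0$, and Macdonald, Miasnikov and Ovchinnikov \cite{MMO} treated further problems, among them coset intersection. Both papers keep $r$ and $c$ fixed, and \cite{MW} asks what happens when they vary. One obstacle is the size of the intermediate numbers. The bound of \cite[Lemma 3.3]{MMNV} allows $m(8c^2)^m\log L$ bits, where the length $m$ of the Mal'cev basis may be of order $r^c/c$.

Our results are as follows. Throughout, $r\ge2$ and $c\ge 1$.
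\begin{itemize}
\item Problems (I)--(VI) are solvable in time $r^{O(c)}L$ and, simultaneously, in space $r^{O(c)}\log L$ (Theorem~\ref{th:main}). For fixed $r$ and $c$ this is linear time and logarithmic space. For fixed $c$ and arbitrary $r$ it is polynomial time.
\item They are solvable in time $r^{O(c)}L^2\log^2L$ on straight-line programs, and in time $r^{O(c)}L\log^2L$ on binary Mal'cev coordinates (Theorem~\ref{th:compressed}).
\item With $c$ given in unary, the word problem is PSPACE-hard for two-generator presentations of finite $2$-groups. Under the Exponential Time Hypothesis there is $\eta>0$ such that it cannot be solved in time $r^{\eta c}L^{O(1)}$ for any fixed $r$, nor in time $O(L^{\eta c})$ for any sufficiently large fixed $c$ (Corollary~\ref{co:lower}).
\end{itemize}
The dependence on $L$ in the first result is optimal already for $\Z$: the input must be read, and the word problem of $\Z$, being a nonregular deterministic context-free language, needs logarithmic space \cite{AGM}. We do not claim that the factor $r^{O(c)}$ is optimal in the space bound. The lower bounds concern arbitrary finite presentations, the input model of \cite[\S5]{MMNV}, and do not apply to groups supplied with a polycyclic presentation.

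The key to the upper bounds is to measure a subgroup by its rational Lie algebra and one modulus (Theorem~\ref{th:height}). This bounds each intermediate subgroup directly in terms of the input, so that losses do not accumulate along a central series.

\subsection{Inputs, time and space}\label{se:model}

The input consists of an integer $c$, a presentation $\langle X\mid R\rangle$ with $|X|\le r$, and words over $X^{\pm1}$. We compute in
\[
G=F(X)/\langle\!\langle R\rangle\!\rangle\gamma_{c+1}(F(X)),
\]
where $\gamma_k$ denotes the lower central series. This is the group $\langle X\mid R\rangle$ itself whenever that group is nilpotent of class at most $c$. In (III) the group $G'$ is given in the same way. The length $L\ge 2$ counts the generators, the words and the letters of the input, relators included.

As in \cite{MMNV}, output elements are written as binary Mal'cev coordinates, relative to a basis of commutators in $X$ which the algorithm constructs. Our machines are deterministic multitape Turing machines with read-only input and write-only output. Space refers to the work tapes.

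\subsection{Compressed words}

A \emph{straight-line program} defines a word by a sequence of rules, each naming either a letter or the concatenation of two earlier words. In the compressed problems every input word, including the relators, is given by such a program, and $L$ counts rules in place of letters. For these problems, and for inputs in binary coordinates, we count bit operations on a random access machine.

\section{Magnus coordinates and size bounds}

We compute in free nilpotent groups, using the coefficients of the Magnus embedding as coordinates. This section contains the estimates on which the algorithms depend. We write $[x,y]=xyx^{-1}y^{-1}$ for group commutators.

\subsection{Magnus coordinates and full sequences}\label{se:magnus}

Adding trivial generators, assume $|X|=r$, and let $X'$ be a disjoint alphabet of $r$ letters. A \emph{monomial} is a nonempty word of length at most $c$ over $X$ or over $X'$. List the monomials as $\mu_1,\dots,\mu_D$, by degree and then lexicographically. Note that
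\[
2^c\le r^c\le D\le4r^c .
\]
Let $\A$ be the $\Q$-algebra with basis $1,\mu_1,\dots,\mu_D$, in which the product of two monomials is their concatenation if that is a monomial, and zero otherwise. Let $\A^+$ be the span of the monomials and $\A_\Z$ the subring of elements with integer coefficients. Write $a[i]$ for the coefficient of $\mu_i$ in $a$. The \emph{leading index} of $a$ is the least $i$ with $a[i]\ne0$.

The group $U=1+(\A^+\cap\A_\Z)$ is nilpotent of class at most $c$. Put
\[
U_i=\{x\in U: x[j]=0\text{ for all }j<i\}.
\]
Multiplying $x\in U$ on either side by $z\in U_i$ adds $z[i]$ to $x[i]$ and does not change the earlier coordinates. Hence the $U_i$ form a central series with infinite cyclic factors, and $U_i$ is generated by the $1+\mu_j$ with $j\ge i$. In particular $U$ satisfies the maximal condition on subgroups, so
\begin{equation}\label{eq:max}
xHx^{-1}\le H\quad\text{implies}\quad xHx^{-1}=H\qquad(x\in U,\ H\le U).
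\end{equation}

For $H\le U$ define $e_i(H)\ge0$ by $\{x[i]:x\in H\cap U_i\}=e_i(H)\Z$. We call $i$ a \emph{pivot} of $H$ if $e_i(H)>0$. A \emph{full sequence} for $H$ consists of one element $b_i\in H\cap U_i$ with $b_i[i]=e_i(H)$ for each pivot $i$. Every element of $H$ is then uniquely a product $\prod b_i^{n_i}$, taken in increasing order of $i$. The sequence is \emph{reduced} if $0\le b_i[j]<e_j(H)$ for all pivots $i<j$. Every subgroup has exactly one reduced full sequence (compare \cite[\S9.5]{Sim}).

We use two classical facts \cite{CFL}, \cite[Chapters 5 and 6]{Reu}. First, $x\mapsto1+x$ embeds $N=F(X)/\gamma_{c+1}(F(X))$ in $U$. Second, if $\mu_i$ is a Lyndon word over $X$, then the group commutator $a_i$ given by its standard bracketing lies in $U_i$ and has $a_i[i]=1$, and the $a_i$ of degree $k$ form a basis of $\gamma_k(N)/\gamma_{k+1}(N)$. Thus $(a_i)$ is a full sequence for $N$. The same holds for the free nilpotent group $N'$ on $X'$, and $NN'=N\times N'$ inside $U$.

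\subsection{Growth of coordinates}

Let $\|a\|$ be the sum of the absolute values of the coefficients of $a\in\A$. The \emph{size} of $a\in\A_\Z$ is $\log_2(1+\|a\|)$. The letter $\beta$ always denotes a number at least $1$, and $\alpha\preceq\beta$ means $\alpha\le D^{O(1)}\beta$ with an absolute constant in the exponent.

Since $(\A^+)^{c+1}=0$, we have $x^n=\sum_{j\le c}\binom nj(x-1)^j$ for $x\in U$ and $n\in\Z$. For the same reason, expanding a product gives
\begin{equation}\label{eq:product}
\text{size}(x_1^{\pm1}\cdots x_n^{\pm1})\preceq\beta+\log n
\quad\text{if all $x_j\in U$ have size at most $\beta$.}
\end{equation}
For example, the $a_i$ are words of length at most $4^c$ and so have size $\preceq1$.

Such estimates can be composed only a bounded number of times. For long computations we use, for real $B\ge1$, the submultiplicative norm $\|\cdot\|_B$ obtained by weighting each coefficient of degree $k$ by $B^{-k}$. Put $\eps_B(x)=\|x-1\|_B$. The following hold for elements of $U$.
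\begin{enumerate}[(N1)]
\item If $s=\sum_j\eps_B(x_j)\le1/4$, then $\eps_B(x_1^{\pm1}\cdots x_n^{\pm1})\le4s$.
\item If $\eps_B(w)\le1$ and $\eps_B(w^{-1})\le1$, then $\eps_B(wxw^{-1})\le4\eps_B(x)$.
\item If $\deg\mu_i=k$, then $|x[i]|\le B^k\eps_B(x)$, and $\eps_B(z)\le\|z\|B^{-k}$ for $z\in U_i$.
\end{enumerate}
For (N1), the geometric series gives $\eps_B(x_j^{-1})\le2\eps_B(x_j)$, and $e^{2s}-1\le4s$. The other two are immediate.

\begin{lemma}\label{le:sift}
Let $T\ge2$, and let $x\in U$ satisfy $\|x\|\le T$. Apply to $x$ at most $2D$ operations of the following kind: choose $i$, an element $z\in U_i$ with $\|z\|\le T$, and an integer $n$ with $|n|\le T|x[i]|$, and replace $x$ by $z^nx$ or $xz^n$. Then all elements obtained have size $\preceq\log T$.
\end{lemma}

\begin{proof}
Put $Q=10T^2$ and $B=TQ^{2D}$. Initially $\eps_B(x)\le Q^{-2D}$. Suppose $\eps=\eps_B(x)\le1/Q$ before an operation. By (N3), $|n|\eps_B(z)\le T^2\eps\le1/4$, so $\eps_B(z^n)\le4T^2\eps$ by (N1). After the operation, $\eps_B(x)\le\eps+8T^2\eps\le Q\eps$. Hence $\eps_B(x)\le1$ throughout, and $\|x\|\le1+B^c$.
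\end{proof}

The finite series $\exp$ and $\log$ are inverse bijections between $\A^+$ and $1+\A^+$, and they preserve the leading index and its coefficient. The \emph{pivots} of a subspace of $\A^+$ are the leading indices of its nonzero vectors.

\begin{lemma}\label{le:pivot}
Let $\h\subseteq\A^+$ be spanned by integer vectors of size at most $\beta$. If $x\in U\cap\exp\h$ and $|x[i]|\le2^\beta$ for every pivot $i$ of $\h$, then $x$ has size $\preceq\beta$.
\end{lemma}

\begin{proof}
Let $(v_i)$ be the reduced echelon basis of $\h$, indexed by the pivots, and let $\pi(a)=\sum a[i]v_i$ be the associated projection of $\A^+$ onto $\h$. By Cramer's rule there is $T\ge2$ with $\log T\preceq\beta$ such that all $\|v_i\|\le T$ and $\|\pi(x-1)\|\le T$. As $\pi$ does not lower degrees, $\|\pi(a)\|_B\le T\|a\|_B$ for every $B\ge1$.

We may assume $x\ne1$. Then $\eps_1(x)\ge1$, while $\eps_B(x)\to0$ as $B\to\infty$. Choose $B$ with $\eps=\eps_B(x)=1/(4T)$. The element $y=x-1-\log x$ has $\|y\|_B\le\sum_{j\ge2}\eps^j/j\le\eps^2$. Since $\pi$ fixes $\log x$,
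\[
x-1=\pi(x-1)+y-\pi(y).
\]
Therefore $\eps\le T/B+2T\eps^2=T/B+\eps/2$. This gives $B\le8T^2$ and $\|x-1\|\le(8T^2)^c$.
\end{proof}

\subsection{The height of a subgroup}

The next lemma is a quantitative form of the standard comparison between a nilpotent group and its Lie ring; see \cite[Chapter 6]{Seg}. Put $q=c!$.

\begin{lemma}\label{le:lie}
Let $H=\langle g_1,\dots,g_n\rangle\le U$, and let $\Lambda$ be the Lie ring over $\Z$ generated by $\log g_1,\dots,\log g_n$. Then $\exp(q^{3c}\Lambda)\subseteq H\subseteq\exp(\Q\Lambda)$.
\end{lemma}

\begin{proof}
The second inclusion follows from the Baker--Campbell--Hausdorff formula. It suffices to prove the first in the free algebra $\Q\langle Y_1,\dots,Y_n\rangle$ truncated above degree $c$, with $g_j=\exp Y_j$. Let $\mathcal O$ consist of the elements whose coefficients of degree $k$ lie in $\frac1{k!}\Z$ for every $k$. This is a subring containing $H$.

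Let $v\in\Lambda$. We show for $k=1,\dots,c+1$ that the coset $H\exp(q^{3c}v)$ contains an element $y\in1+q^{3(c+1-k)}\mathcal O$ such that $y-1$ has no terms of degree less than $k$. For $k=1$ take $y=\exp(q^{3c}v)$. For $k=c+1$ the claim says that $y=1$, as required.

Suppose $y$ has been found for some $k\le c$, and put $e=3(c+1-k)$. The degree $k$ part of $y$ equals that of $\log y$, so it is a Lie element. Its coefficients lie in $q^{e-1}\Z$. By the Dynkin--Specht--Wever theorem, replacing each monomial by its left-normed bracket multiplies a Lie element of degree $k$ by $k$. Hence this part equals $q^{e-2}u$, where $u$ is an integer combination of brackets of length $k$ in the $Y_j$. The corresponding product $x\in H$ of group commutators is $1+u$ plus terms of higher degree. For $1\le j\le c$ the binomial coefficient $\binom{-q^{e-2}}j$ is divisible by $q^{e-3}$, because $j\binom mj=m\binom{m-1}{j-1}$ and $j\mid q$. So $x^{-q^{e-2}}y\in1+q^{e-3}\mathcal O$, and this element serves for $k+1$.
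\end{proof}

We say that $H\le U$ has \emph{height at most $\beta$} if there are a subspace $\h\subseteq\A^+$, spanned by integer vectors of size at most $\beta$, and an integer $1\le M\le2^\beta$ such that
\[
\exp(\h\cap M\A_\Z)\subseteq H\subseteq\exp\h .
\]

\begin{theorem}\label{th:height}
\leavevmode
\begin{enumerate}[(a)]
\item A subgroup generated by any number of elements of size at most $\beta$ has height $\preceq\beta$.
\item The intersection of two subgroups of height at most $\beta$ has height $\preceq\beta$.
\item If $H$ has height at most $\beta$, the elements of its reduced full sequence have size $\preceq\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $\h=\Q\Lambda$ as in Lemma~\ref{le:lie}. The brackets of length at most $c$ in the vectors $q\log g_j$ lie in $\Lambda\cap\A_\Z$, have size $\preceq\beta$, and span $\h$. Choose a basis among them and a nonzero maximal minor $\Delta$ of its coefficient matrix. By Cramer's rule $\Delta(\h\cap\A_\Z)\subseteq\Lambda$. So we may take $M=q^{3c}|\Delta|$.

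(b) Intersect the subspaces and multiply the moduli. The intersection is spanned by integer vectors of size $\preceq\beta$, again by Cramer's rule.

(c) The space $\h$ has an echelon basis of integer vectors $v_i$ of size $\preceq\beta$. Since $\exp(Mv_i)\in H\subseteq\exp\h$, the pivots of $H$ are those of $\h$, and $e_i(H)\le M|v_i[i]|$. This bounds the pivot coordinates of the reduced full sequence, and Lemma~\ref{le:pivot} applies.
\end{proof}

\section{Full sequences, membership, and subgroup presentations}

We now turn these bounds into algorithms. Call a computation \emph{$\beta$-bounded} if it consists of $D^{O(1)}$ operations on integers of $D^{O(1)}\beta$ bits. The operations allowed are comparison, addition, subtraction, multiplication, division with remainder, and the extended gcd of two integers.

On $D^{O(1)}$ inputs of size at most $\beta$, the following are $\beta$-bounded: products, powers with $\beta$-bit exponents, $\exp$ and $\log$, the expression of a gcd as a linear combination, and rational linear algebra. For the last we use fraction-free elimination, in which all stored entries are minors of the input \cite{Bar}.

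\subsection{Computation of full sequences}

We first find a subgroup of finite index by linear algebra, and then use it to keep all coordinates small. For abelian groups this is the modular method of Domich, Kannan and Trotter \cite{DKT}.

\begin{theorem}\label{th:full}
Given at most $D^3$ elements of $U$ of size at most $\beta$, the reduced full sequence of the subgroup $H$ they generate can be found by a $\beta$-bounded computation.
\end{theorem}

\begin{proof}
\emph{Algorithm.} Use the notation of Lemma~\ref{le:lie}, with $\h=\Q\Lambda$. Let $E_1$ be a maximal independent subset of the $q\log g_j$. For $k<c$ let $E_{k+1}$ be a maximal independent subset of the Lie brackets of elements of $E_1$ with elements of $E_k$. The union of the $E_k$ spans $\h$. Taking integer combinations by Cramer's rule, find for each pivot $i$ of $\h$ a vector $v_i\in\Lambda\cap\A_\Z$ of size $\preceq\beta$ with leading index $i$ and $v_i[i]>0$. By Lemma~\ref{le:lie}, $z_i=\exp(q^{3c}v_i)$ lies in $H$.

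Let the list $S$ consist of the given generators and the $z_i$. We perform stages $i=1,\dots,D$. At the start of stage $i$, the list lies in $H\cap U_i$ and contains the $z_j$ with $j\ge i$. If $i$ is not a pivot of $\h$, then $S\subseteq U_{i+1}$ and we do nothing.

Otherwise, to \emph{trim} an element $x$ means to multiply it on the right by powers of the $z_j$ with $j>i$, in increasing order, so that $0\le x[j]<z_j[j]$ for these $j$. Stage $i$ has three steps.
\begin{description}
\item[\sc Step 1] Write $\delta=\gcd\{x[i]:x\in S\}$ as $\sum n_xx[i]$. Let $p_i$ be the trimmed product $\prod x^{n_x}$.
\item[\sc Step 2] Replace each $x\in S$, other than the $z_j$ with $j>i$, by the trimmed element $xp_i^{-x[i]/\delta}$.
\item[\sc Step 3] For each pivot $j<i$, append the trimmed commutator $[p_j,p_i]$ to $S$.
\end{description}
At the end, reduce each $p_i$ by powers of the later $p_j$.

\emph{Correctness.} Let $W_i$ be generated by $S$ at the start of stage $i$, so that $W_1=H$ and $W_{D+1}=1$. Put $P_i=\langle p_j:j\ge i\rangle\le H$. At a pivot we have $W_i\le\langle p_i,W_{i+1}\rangle$. Hence $W_i\le P_i$ by downward induction, and $P_1=H$. By {\sc Step 3}, $[p_j,p_i]\in W_{i+1}\le P_{i+1}$ for $j<i$. By \eqref{eq:max}, every $P_i$ is normal in $H$. So every element of $H$ is an ordered product $\prod p_i^{n_i}$. Its leading index is the first $i$ with $n_i\ne0$, and its coordinate there is $n_ip_i[i]$. Thus $(p_i)$ is a full sequence.

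\emph{Complexity.} Every trimmed element lies in $H$, and its pivot coordinates are bounded by $\max_jz_j[j]$. For $p_i$ this uses that $\delta$ divides $z_i[i]$. By Lemma~\ref{le:pivot} these elements have size $\preceq\beta$, with a bound independent of the stage. The list never has more than $D^3+D^2+D$ entries. By Lemma~\ref{le:sift}, each stage is therefore $\beta$-bounded, and so is the final reduction.
\end{proof}

\begin{corollary}\label{co:normal}
Given a full sequence of size at most $\beta$ for a subgroup of $N$, the reduced full sequence of its normal closure in $N$ can be found by a $\beta$-bounded computation.
\end{corollary}

\begin{proof}
Consider the commutators $[x_k,[\dots,[x_1,b]\dots]]$ with $0\le k<c$, $x_j\in X$ and $b$ in the sequence. There are at most $D^2$ of them, and they have size $\preceq\beta$ by \eqref{eq:product}. Conjugation by each $x\in X$ maps the subgroup they generate into itself. By \eqref{eq:max}, this subgroup is the normal closure.
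\end{proof}

\subsection{Normal forms, membership and presentations}

Let $K\unlhd H\le U$ have full sequences $(k_i)$ and $(b_i)$. For a pivot $i$ of $H$ put $o_i=e_i(K)/e_i(H)$, or $o_i=\infty$ if $e_i(K)=0$. The groups $(H\cap U_i)K/K$ form a central series of $H/K$, whose factor at a pivot $i$ is cyclic of order $o_i$ and is generated by $b_i$. Hence every element of $H/K$ is uniquely an ordered product $\prod b_i^{\alpha_i}$ with $0\le\alpha_i<o_i$ whenever $o_i$ is finite. We call the $\alpha_i$ its \emph{Mal'cev coordinates}. Terms with $o_i=1$ may be omitted.

For $H=N$ we always use the sequence $(a_i)$. As in \cite[Proposition 5.1]{MMNV}, this gives a basis of $N/K$ whose series refines the lower central series.

\begin{theorem}\label{th:member}
Suppose that the $b_i$, the $k_i$ and $x\in U$ have size at most $\beta$. A $\beta$-bounded computation decides whether $x\in H$, finds the Mal'cev coordinates of $xK$ if so, and finds a consistent nilpotent presentation of $H/K$.
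\end{theorem}

\begin{proof}
For $i=1,\dots,D$ do the following, with $x\in U_i$ at the start of step $i$. If $x[i]\notin e_i(H)\Z$, then $x\notin H$ and we stop. Otherwise, if $i$ is a pivot of $H$, let $\alpha_i$ be $x[i]/e_i(H)$, reduced modulo $o_i$ when $o_i$ is finite, and replace $x$ by $b_i^{-\alpha_i}x$. If $i$ is a pivot of $K$, go on to replace $x$ by $xk_i^{-x[i]/e_i(K)}$. Now $x\in U_{i+1}$. If we never stop, the original element lies in $(\prod b_i^{\alpha_i})K$. Lemma~\ref{le:sift} bounds all the sizes.

For the presentation, apply this procedure to $b_i^{o_i}$ for finite $o_i$, and to $(b_ib_j^{\pm1})^{-1}b_j^{\pm1}b_i$ for $i<j$. The resulting normal forms involve only generators after $b_i$ and after $b_j$, respectively. They give power and commutation relations which collect every word to normal form. Distinct normal forms are distinct in $H/K$, so the presentation is consistent and defines $H/K$.
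\end{proof}

\section{Kernels and the conjugacy problem}

Problems (III), (V) and (VI) are all instances of coset intersection in $N\times N'$. We solve that problem by the usual descent along a central series (compare \cite{Sim,MMO}). The work lies in bounding the coset representatives.

\subsection{Coset intersection}

We need a standard observation: if $(b_i)$ is a full sequence for $H$, then the commutators $[b_i,b_j]$ generate $[H,H]$. Indeed, let $b$ be the first term and let $H_0\unlhd H$ be generated by the others. By induction we may work modulo $[H_0,H_0]$. Then $y\mapsto[b,y]$ is an endomorphism of $H_0$. Its image is generated by the $[b,b_j]$ and is normal in $H$ with abelian quotient.

\begin{theorem}\label{th:coset}
Let $H,V\le U$ each be given by at most $D^3$ generators of size at most $\beta$, and let $u\in U$ have size at most $\beta$. A $\beta$-bounded computation finds the reduced full sequence of $H\cap V$, and either finds an element of $H\cap Vu$ or determines that there is none.
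\end{theorem}

\begin{proof}
\emph{The intersection.} Compute the reduced full sequences of $H$ and $V$. Put $H_i=H\cap VU_i$, so that $H_1=H$ and $H_{D+1}=H\cap V$. The group $VU_i$ is generated by $V$ and the $1+\mu_j$ with $j\ge i$. By Theorem~\ref{th:height}, the reduced full sequence of $H_i$ has size $\preceq\beta$, with a bound independent of $i$.

Fix $i$ and put $e=e_i(V)$. Any $y\in VU_i$ can be written as $y=vz$ with $v\in V$ and $z\in U_i$, by clearing its first $i-1$ coordinates with the full sequence of $V$. Lemma~\ref{le:sift} controls the sizes. The rule $\phi_i(y)=z[i]\bmod e$ defines a homomorphism $VU_i\to\Z/e\Z$ with kernel $VU_{i+1}$.

Given the reduced full sequence $(b_j)$ of $H_i$, compute integers $f_j$ representing $\phi_i(b_j)$, and let $\delta$ be the gcd of $e$ and the $f_j$. If $\delta=0$, then $H_{i+1}=H_i$ and we put $t=1$. Otherwise compute a product $t$ of powers of the $b_j$ with $\phi_i(t)=\delta\bmod e$. Then $H_{i+1}$ is generated by $t^{e/\delta}$, the $b_jt^{-f_j/\delta}$ and the $[b_j,b_l]$. Theorem~\ref{th:full} finds its reduced full sequence. Because of the bound in the first paragraph, each of these $D$ steps is $\beta$-bounded.

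\emph{The coset.} We construct $u_i\in U_i$ and $x_i\in H$ with $u\in Vu_ix_i$, starting from $u_1=u$ and $x_1=1$. If $H\cap Vu\ne\emptyset$, then some $y\in H$ lies in $Vu_i$. Such a $y$ belongs to $H_i$ and has $\phi_i(y)=u_i[i]\bmod e$. So if $u_i[i]\notin\delta\Z$, we report that the intersection is empty.

Otherwise write $u_i[i]=n\delta$, with $n=0$ if $\delta=0$, and write $t=vz$ as above. The element $v^nt^{-n}$ is a product of $|n|$ conjugates of $z^{\pm1}$ by powers $v^j$ with $|j|\le|n|$. It lies in $U_i$ and has $i$th coordinate $-nz[i]$. Now $u_i[i]-nz[i]=fe$ for an integer $f$. Let $b$ be the term of the full sequence of $V$ at $i$; if $e=0$, take $b=1$ and $f=0$. Put
\begin{equation}\label{eq:update}
u_{i+1}=b^{-f}\,(v^nu_iv^{-n})\,(v^nt^{-n}),\qquad x_{i+1}=t^nx_i .
\end{equation}
Then $u_{i+1}\in U_{i+1}$ and $u\in Vu_{i+1}x_{i+1}$. At the end $u_{D+1}=1$, so $x_{D+1}\in H\cap Vu$.

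\emph{Size of the representatives.} The elements $t,v,z,b$ do not depend on $u$. Choose $T\ge2$ with $\log T\preceq\beta$ that bounds their norms for all $i$, and also bounds $\|u\|$. Put $Q=20T^2$. We claim that if $\deg\mu_i=k$ and $A\ge1$, then
\begin{equation}\label{eq:step}
\eps_B(u_i)\le AB^{-k}\ \text{ and }\ B\ge QA
\quad\Longrightarrow\quad
\eps_B(u_{i+1})\le QAB^{-k}.
\end{equation}
By (N3), $|n|\le A$ and $|f|\le2TA$. Also $|n|\eps_B(v)\le AT/B\le1/4$, so $\eps_B(v^j)\le1$ for $|j|\le|n|$. Formula \eqref{eq:update} writes $u_{i+1}$ as a product of $|f|$ factors $b^{\pm1}$, one conjugate of $u_i$, and $|n|$ conjugates of $z^{\pm1}$. By (N2) and (N3), the sum $s$ in (N1) is at most
\[
(2T^2+4+4T)AB^{-k}\le5T^2AB^{-k}\le1/4 .
\]
Now (N1) gives \eqref{eq:step}.

Put $B_0=T$ and $B_k=Q^DB_{k-1}^2$. We show by induction on $k$ that
\begin{equation}\label{eq:layer}
\eps_{B_{k-1}}(u_i)\le B_{k-1}^{2-k}\quad\text{when $i$ is the first index of degree $k$.}
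\end{equation}
This is clear for $k=1$. Suppose it holds for $k$. Since $u_i-1$ has no terms of degree less than $k$, the function $B^k\eps_B(u_i)$ is nonincreasing in $B$. Hence $\eps_{B_k}(u_i)\le B_{k-1}^2B_k^{-k}$. Apply \eqref{eq:step} with $B=B_k$ to each of the at most $D$ indices $j$ of degree $k$ in turn. We obtain $\eps_{B_k}(u_{j+1})\le B_k^{1-k}$ for all of them, and the last of these inequalities is \eqref{eq:layer} for $k+1$.

Consequently all exponents $n$ satisfy $|n|\le B_c$, and all $\|u_i\|\le1+B_c^c$. Finally $\log B_c\le2^c(D\log Q+\log T)\preceq\beta$, because $2^c\le D$. So the $u_i$ have size $\preceq\beta$, and by \eqref{eq:product} so do the $x_i$.
\end{proof}

\subsection{Kernels, centralizers and conjugators}

\begin{corollary}\label{co:conj}
Let $G=N/K$ and $G'=N'/K'$. Suppose that $K$ and $K'$ are given by full sequences, and that in (III) the subgroup $H=\langle(g_j,h_j)\rangle$ of $N\times N'$ is given by a full sequence. If all input elements have size at most $\beta$, then (III), (V) and (VI) are solved by $\beta$-bounded computations.
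\end{corollary}

\begin{proof}
In (III), every $(x,y)\in H$ satisfies $\phi(xK)=yK'$, and every element of the domain of $\phi$ occurs as such an $xK$. Take $V=N\times K'$. The first components of generators of $H\cap V$ generate $\ker\phi$. The first component of an element of $H\cap V(1,h)$ is a preimage of $h$.

For (V) and (VI), identify $N'$ with $N$. Given $g,h\in N$, take
\[
H=\{(x,x):x\in N\},\qquad V=\{(y,g^{-1}ygk):y\in N,\ k\in K\}.
\]
These are subgroups, with evident generators of size $\preceq\beta$. We have $(x,x)\in V(1,g^{-1}h)$ if and only if $x^{-1}gx\equiv h$ modulo $K$. Thus $H\cap V(1,g^{-1}h)$ yields the conjugators and $H\cap V$ yields the centralizer.

In each case apply Theorem~\ref{th:coset}, and convert the output to Mal'cev coordinates by Theorem~\ref{th:member}.
\end{proof}

\section{Uniform algorithms in linear time}

With schoolbook arithmetic, a $\beta$-bounded computation runs on a Turing machine in time $D^{O(1)}\beta^3$ and space $D^{O(1)}\beta$. For $\beta\preceq\log L$ this is well within our bounds, so it remains to read the input efficiently. Evaluation of words in blocks is used in \cite{OS}. We use blocks of doubly exponential lengths, for subgroups as well as for words.

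\begin{lemma}\label{le:stream}
Given a list of words in the generators of $N\times N'$, of total length $L$, the reduced full sequence of the subgroup they generate can be computed in time $D^{O(1)}L$ and space $D^{O(1)}\log L$. The same bounds hold for evaluating one word of length $L$ in $U$.
\end{lemma}

\begin{proof}
\emph{Algorithm.} An \emph{item of weight $w\ge2$} is either the value of a word of length at most $w$, or the reduced full sequence of a subgroup generated by such words. By \eqref{eq:product} and Theorem~\ref{th:height}, an item and its weight occupy $\preceq\log w$ bits, however the item was obtained. Two items of the same kind are \emph{merged} by taking their product, or the subgroup they generate, and adding their weights. An item has \emph{level} $j\ge0$ if $2^{2^j}\le w<2^{2^{j+1}}$.

To merge a stream of items, keep registers $0,1,2,\dots$ in this order on a work tape. Register $j$ has length $D^{O(1)}2^j$ and is laid out when first needed. To insert an item of level $j$, store it in register $j$ if that register is empty. Otherwise merge it with the stored item, the stored item being on the left. The result has level $j$ or $j+1$. In the first case store it. In the second case clear register $j$ and insert the result at level $j+1$. When the stream ends, merge the occupied registers from the highest to the lowest.

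To evaluate a word, insert its letters with weight $2$ each. The order of the factors is preserved, since higher registers hold earlier segments. To handle a list, evaluate each word in turn, find the reduced full sequence of its cyclic subgroup, and insert this into a second set of registers. Its weight is the length of the word plus $2$.

\emph{Complexity.} Consider a stream of total weight $W$. By Theorem~\ref{th:full}, one insertion at level $j$ costs $D^{O(1)}8^j$, including the movement of the head. The items inserted at level $j$ come from disjoint parts of the stream, so there are at most $W/2^{2^j}$ of them. The insertions therefore take time
\[
D^{O(1)}W\sum_{j\ge0}8^j2^{-2^j}=D^{O(1)}W .
\]
The final merges take time $D^{O(1)}\log^4W$, which is within the same bound. Only levels with $2^j\le\log_2W$ occur, so the registers have total length $D^{O(1)}\log W$. The weights of all the streams sum to $O(L)$.
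\end{proof}

\begin{theorem}\label{th:main}
There is an absolute constant $\kappa$ with the following property. For each of the problems (I)--(VI) there is an algorithm that, given $c\ge1$, a presentation on at most $r$ generators ($r\ge2$), and an instance of the problem as in \S\ref{se:model}, solves it in time $O(r^{\kappa c}L)$ and, simultaneously, in space $O(r^{\kappa c}\log L)$. The output has $O(r^{\kappa c}\log L)$ bits.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{le:stream} to the relators, and then Corollary~\ref{co:normal}. This gives a full sequence for the subgroup $K$ with $G=N/K$. Do the same for $G'$. Apply Lemma~\ref{le:stream} also to the individual input elements, to the list of subgroup generators, and in (III) to the list of words $g_jh_j$. We now hold $O(D)$ elements of size $\preceq\log L$.

Problem (I) is Theorem~\ref{th:member} with $H=N$. Problems (II) and (IV) are Theorem~\ref{th:member} with $H=\langle h_1,\dots,h_n\rangle K$, whose reduced full sequence is found by Theorem~\ref{th:full}. The image of that sequence in $G$ depends only on the subgroup and the presentation, and is our standardized generating sequence. The other problems are Corollary~\ref{co:conj}. Only a bounded number of these algorithms are composed, so the computation after reading the input is $(\log L)$-bounded. Since $D\le4r^c$, the theorem follows.
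\end{proof}

\begin{remark}
If $\langle X\mid R\rangle$ is known to be nilpotent, its class $c$ need not be supplied. Run the algorithm for (I) with class bounds $k=1,2,\dots$ until all $a_i$ of degree $k$ are trivial in the quotient. This first happens at $k=c+1$, so the bounds of Theorem~\ref{th:main} hold with the true class.

In a fixed group one may want coordinates in a prescribed Mal'cev basis. The conversion takes time $O(\log^2L)$ and space $O(\log L)$ by \cite[Lemma 2.10]{MMNV}.
\end{remark}

\begin{theorem}\label{th:compressed}
Problems (I)--(VI) are solvable uniformly in time $r^{O(c)}L^2\log^2L$ when the input words and relators are straight-line programs. They are solvable in time $r^{O(c)}L\log^2L$ when these are ordered products $\prod a_i^{\alpha_i}$ with binary exponents, of $L$ bits in total.
\end{theorem}

\begin{proof}
On $n$-bit integers, multiplication takes time $O(n\log n)$ \cite{HH}, and division and the extended gcd take time $O(n\log^2n)$ \cite{Sch}. Hence a $\beta$-bounded computation takes time $D^{O(1)}\beta\log^2(2\beta)$.

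A rule of a straight-line program defines a word of length at most $2^L$, whose value has size $\preceq L$. Evaluate the rules in order, and adjoin the generators of each list one at a time by Theorem~\ref{th:full}. By Theorem~\ref{th:height}, all the resulting sequences have size $\preceq L$. This amounts to $O(L)$ computations, each $L$-bounded.

A product given by $\ell$ bits has size $\preceq\ell$. Sort each list by $\ell$ and adjoin its members in increasing order. By Theorem~\ref{th:height}, adjoining a member of $\ell$ bits is then $\ell$-bounded, and these costs sum to $D^{O(1)}L\log^2L$.

In both cases, finish as in Theorem~\ref{th:main} with one $L$-bounded computation.
\end{proof}

\section{Lower bounds}

We simulate a machine that uses $n$ cells in a group of class $O(1+n/\log r)$. The group must be nilpotent as a consequence of a short presentation, so we cannot list all commutators of weight $c+1$ as relators. We first build a finite algebra and then pass to a Steinberg group over it.

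Fix a deterministic Turing machine $\M$ with a read-only input tape, one semi-infinite work tape, and two halting states, accepting and rejecting. Constants in this section may depend on $\M$. Let $\sigma$ be an input on which $\M$ halts using at most $n$ work cells, where $n\ge\log_2(|\sigma|+2)$.

\subsection{Finite algebras}

The simulation by rewriting rules goes back to Post \cite{Post}. The position labels below serve to make all long words vanish.

\begin{lemma}\label{le:algebra}
Given $\sigma$, $n$ and an alphabet $Y$ of $d\ge3$ letters, one can construct in time polynomial in $|\sigma|+n+d$ a presentation of an algebra $\mathcal R=\F_2\langle Y\rangle/I$, an integer $m=O(1+n/\log d)$ and a word $u_0$ of length at least $2$ such that:
\begin{enumerate}[(a)]
\item the defining relations are homogeneous of degree at least $2$;
\item every word of length $m$ is zero in $\mathcal R$;
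\item $u_0=0$ in $\mathcal R$ if and only if $\M$ accepts $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=|\sigma|+n+d$. Cover the first $n$ work cells by $s=\lceil n/\log_2t\rceil+2$ consecutive segments of $\lceil\log_2t\rceil$ cells. The description of a segment consists of its index, its contents, and a mark saying whether it carries the work head. If it does, the description also gives the state and the positions of both heads. There are $t^{O(1)}$ descriptions. Fix a letter $\#\in Y$, and encode the descriptions by distinct \emph{blocks} of a common length $\ell=O(\log t/\log d)$, each consisting of $\#$ followed by letters other than $\#$.

A \emph{row} is a product of blocks with indices $1,\dots,s$ in this order. A \emph{configuration} is a row with exactly one head, and $u_0$ is the initial configuration. Impose the following relations, where $p$ and $p'$ are products of two blocks with consecutive indices.
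\begin{enumerate}[(R1)]
\item $u=0$, for each word $u$ of length $2\ell$ that is not a factor of a row.
\item $p=p'$, if $p$ has exactly one head and one step of $\M$ on input $\sigma$ turns $p$ into $p'$, the head staying within the two segments.
\item $p=0$, if $p$ has a head in the accepting state.
\end{enumerate}
Since $d^{2\ell}=t^{O(1)}$, these can be listed in polynomial time, and (a) holds.

Put $m=(s+2)\ell=O((n+\log t)/\log d)=O(1+n/\log d)$. Suppose a word of length $m$ has no factor listed in (R1). Then any $\ell$ consecutive letters of it include exactly one $\#$. So it contains $s+1$ adjacent pieces of length $\ell$ that begin with $\#$, and any two neighbouring pieces are blocks with consecutive indices. This is impossible, which proves (b).

If $\M$ accepts, then $u_0=0$ by (R2) and (R3). Suppose $\M$ rejects. Let $\mathcal C$ be the set of configurations from which $\M$ reaches the rejecting state without leaving the $s$ segments. Let $\lambda:\F_2\langle Y\rangle\to\F_2$ be the linear map equal to $1$ on $\mathcal C$ and to $0$ on all other words. No word of $\mathcal C$ has a factor listed in (R1) or (R3). For a relation (R2) and words $v,v'$, the word $vpv'$ is a configuration exactly when $vp'v'$ is. In that case the second is the successor of the first, so by determinism both or neither lie in $\mathcal C$. Hence $\lambda(I)=0$, whereas $\lambda(u_0)=1$.
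\end{proof}

\subsection{Short presentations of finite $2$-groups}

For a unital ring $\mathcal R$, the Steinberg group $\St_5(\mathcal R)$ has generators $\x_{ij}(a)$, for $a\in\mathcal R$ and distinct $i,j\in\{1,\dots,5\}$. Its relations say that $\x_{ij}(a)\x_{ij}(b)=\x_{ij}(a+b)$ and
\begin{align}
[\x_{ij}(a),\x_{kl}(b)]&=1&&(j\ne k,\ i\ne l),\label{eq:C}\\
[\x_{ij}(a),\x_{jk}(b)]&=\x_{ik}(ab)&&(i,j,k\text{ distinct}).\label{eq:M}
\end{align}
Finite presentability of Steinberg groups over free algebras is due to Krsti\'c and McCool \cite{KM}. We include a proof because we need the size of the presentation.

\begin{lemma}\label{le:steinberg}
The group $\St_5(\F_2\langle Y\rangle)$ is presented by the generators $\x_{ij}(a)$ with $a\in Y\cup\{1\}$ and the following relations among them: $\x_{ij}(a)^2=1$, the relations \eqref{eq:C}, and the relations \eqref{eq:M} with $a=1$ or $b=1$.
\end{lemma}

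\begin{proof}
In any group, put $p=[f,g]$ and $p'=[g,h]$. If $f$ commutes with $h$, and $p'$ commutes with $p$ and $h$, then $fp'f^{-1}=[pg,h]=p'[p,h]$. Hence $[f,p']=[p,h]$.

Work in the group with the stated presentation. Suppose $\x_{ij}(u)$ has been defined for all words of length at most $\nu$, so that \eqref{eq:C} holds for any two such words and \eqref{eq:M} holds when $|ab|\le\nu$. This is true for $\nu=1$. For distinct $i,j,l,k$, the identity above, applied to $\x_{ij}(u)$, $\x_{jl}(v)$ and $\x_{lk}(z)$, gives
\begin{equation}\label{eq:assoc}
[\x_{ij}(u),\x_{jk}(vz)]=[\x_{il}(uv),\x_{lk}(z)]
\end{equation}
whenever $|uv|,|vz|\le\nu$. Let $|w|=\nu+1$, and consider $[\x_{ij}(u),\x_{jk}(z)]$ for $w=uz$ with $u$ and $z$ nonempty. By \eqref{eq:assoc} with $v$ empty, it does not depend on $j$. By \eqref{eq:assoc} in general, it does not depend on the factorization. Call it $\x_{ik}(w)$.

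To check \eqref{eq:C} for $\x_{ij}(w)$ and $\x_{kl}(v)$, write the first as a commutator through an index outside $\{i,j,k,l\}$. Both entries commute with $\x_{kl}(v)$. This applies first when $|v|\le\nu$, and then when $|v|=\nu+1$. With \eqref{eq:C} available, the proof of \eqref{eq:assoc} also covers $w=uvz$ with $v$ nonempty and exactly one of $u,z$ empty. This gives the remaining cases of \eqref{eq:M}, namely $(a,b)=(1,w)$ and $(w,1)$, and completes the induction.

The commutator in \eqref{eq:M} commutes with all $\x_{ij}(u)$ and $\x_{jk}(v)$, so it is multiplicative in each entry. In particular $\x_{ik}(w)^2=[\x_{ij}(1)^2,\x_{jk}(w)]=1$. We may therefore extend $\x_{ij}$ additively to $\F_2\langle Y\rangle$, and all the Steinberg relations hold.
\end{proof}

We use two results from algebraic $K$-theory. Let $K_{2,5}(\mathcal R)$ be the kernel of $\St_5(\mathcal R)\to\mathrm{GL}_5(\mathcal R)$. By Suslin and Tulenbaev \cite{ST}, the map $K_{2,5}(\mathcal R)\to K_2(\mathcal R)$ is an isomorphism for every associative ring of stable rank less than $4$. This includes all local rings, which have stable rank one. Further, $K_2(\mathcal R)$ is central in the stable Steinberg group, and $K_2(\F_2)=1$ \cite[\S\S5, 9]{Mil}. It follows that $K_{2,5}(\mathcal R)$ is central in $\St_5(\mathcal R)$ when $\mathcal R$ is local, and that $\St_5(\F_2)=\mathrm{SL}_5(\F_2)$.

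\begin{theorem}\label{th:lower}
There is a constant $C$ such that, given $\sigma$, $n$ and $r\ge2$, one can construct the following in time polynomial in $|\sigma|+n+r$: a finite presentation, on at most $r$ generators, of a finite $2$-group of class at most $C(1+n/\log_2r)$, and a word that is trivial in this group if and only if $\M$ accepts $\sigma$.
\end{theorem}

\begin{proof}
\emph{The group.} Take $\mathcal R$, $m$ and $u_0$ from Lemma~\ref{le:algebra}, with $d$ to be chosen. The ideal $J$ of $\mathcal R$ generated by $Y$ satisfies $J^m=0$ and $\mathcal R/J=\F_2$, so $\mathcal R$ is local. Let $\Gamma$ be the kernel of the map $\St_5(\F_2\langle Y\rangle)\to\St_5(\F_2)$ given by $Y\mapsto0$. It has the constant index $|\mathrm{SL}_5(\F_2)|$. It is the normal closure of the $\x_{ij}(y)$ with $y\in Y$, so it is generated by involutions.

Let $E\le\Gamma$ be the normal closure in $\St_5(\F_2\langle Y\rangle)$ of the $\x_{12}(\rho)$, where $\rho$ runs over the defining relators of $\mathcal R$. By \eqref{eq:M}, $E$ contains $\x_{ij}(a)$ for all $i\ne j$ and $a\in I$, so the quotient by $E$ is $\St_5(\mathcal R)$. Put $P=\Gamma/E$. Modulo a central subgroup, $P$ embeds in $1+M_5(J)$, which has class less than $m$. So $P$ has class at most $m$. It is finitely generated and generated by involutions. Hence its lower central factors are finite elementary abelian $2$-groups, and $P$ is a finite $2$-group. Passing to matrices shows that $\x_{12}(u_0)$ is trivial in $P$ exactly when $u_0=0$ in $\mathcal R$.

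\emph{The presentation.} By Lemma~\ref{le:steinberg} and the Reidemeister--Schreier process, $\Gamma$ has a presentation of size $O(d^2)$ on at most $C_0d$ generators, with $C_0$ absolute. For a word $u$, repeated halving in \eqref{eq:M} writes $\x_{12}(u)$ as a word of length $O(|u|^2)$. The group $E$ is the normal closure in $\Gamma$ of the conjugates of the $\x_{12}(\rho)$ by a fixed transversal. So a presentation of $P$, and a word for $\x_{12}(u_0)$, can be written down in polynomial time. If $r\ge3C_0$, take $d=\lfloor r/C_0\rfloor$, and the proof is complete.

\emph{Two generators.} For $r<3C_0$ take $d=3$. We use the wreath product construction of B.~H.~Neumann and H.~Neumann \cite{NN}. Now $\Gamma=\langle g_1,\dots,g_\nu\rangle$ is a fixed finitely presented group with finite abelianization. Let $\tau$ generate a cyclic group of order $k=2^{\nu+2}$. Let $f\in\Gamma^k$ have entry $g_a$ in position $2^a$ for $1\le a\le\nu$, and entry $1$ elsewhere. Put $\Delta=\langle f,\tau\rangle\le\Gamma\wr\langle\tau\rangle$.

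Let $f_a$ be the shift of $f$ that moves position $2^a$ to position $0$. The nonzero differences $2^a-2^b$ are distinct modulo $k$. So for $a\ne b$ the supports of $f_a$ and $f_b$ meet at most in $0$, and $[f_a,f_b]$ is $[g_a,g_b]$ placed in position $0$. Conjugating by the $f_a$ and by $\tau$ shows that $\Delta$ contains $[\Gamma,\Gamma]^k$. Thus $\Delta$ has finite index in $\Gamma\wr\langle\tau\rangle$, and has a fixed finite presentation on $f$ and $\tau$.

By Lemma~\ref{le:algebra}(a) and \eqref{eq:M}, both $E$ and $\x_{12}(u_0)$ lie in $[\Gamma,\Gamma]$. Place $\x_{12}(u_0)$ and the above normal generators of $E$ in position $0$, and rewrite them as words in $f$ and $\tau$. This takes linear time, as $\Delta$ is a fixed subgroup of finite index. The normal closure in $\Delta$ of the rewritten generators of $E$ is $E^k$. We obtain a two-generator presentation of $\Delta/E^k\le P\wr\langle\tau\rangle$, together with the required word. Since $k$ is a power of $2$, the operator $(\tau-1)^k$ vanishes on each elementary abelian $2$-group $(\gamma_i(P)/\gamma_{i+1}(P))^k$. Hence $P\wr\langle\tau\rangle$ has class at most $km=O(n)$.
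\end{proof}

\subsection{Optimality of the exponent}

The Exponential Time Hypothesis \cite{IP} asserts that for some $\theta>0$, satisfiability of $3$-CNF formulas in $n$ variables cannot be decided in time $2^{\theta n}n^{O(1)}$.

\begin{corollary}\label{co:lower}
Consider the word problem for presentations on at most $r$ generators that are promised to define finite $2$-groups of class at most $c$, with $c$ given in unary.
\begin{enumerate}[(a)]
\item It is PSPACE-hard under polynomial-time many-one reductions, even for $r=2$.
\item Under the Exponential Time Hypothesis there is $\eta>0$ such that it cannot be solved in time $r^{\eta c}L^{O(1)}$ for any fixed $r\ge2$, and cannot be solved in time $O(L^{\eta c})$ for any sufficiently large fixed $c$.
\end{enumerate}
The same holds for membership and conjugacy, and (b) holds for the computation of normal forms.
\end{corollary}

\begin{proof}
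For (a), apply Theorem~\ref{th:lower} with $r=2$ to a machine that decides a PSPACE-complete language in polynomial space.

For (b), let $\M$ decide $3$-SAT by trying all assignments. We may take the space bound $n$ proportional to the number of variables, and after deleting repeated clauses $|\sigma|=n^{O(1)}$. For fixed $r$, Theorem~\ref{th:lower} gives instances with $L=n^{O(1)}$ and $r^c=O(2^{Cn})$. The first kind of algorithm would then decide $3$-SAT in time $2^{\eta Cn}n^{O(1)}$.

For fixed $c\ge\max(2C,1/\eta)$, take $r=2^{\lceil2Cn/c\rceil}$. The class is then at most $C+c/2\le c$. The length of the instance and the time to construct it are at most $2^{C'n/c}n^{O(1)}$, with $C'$ independent of $c$ and $\eta$. The second kind of algorithm would decide $3$-SAT in time $2^{\eta C'n}n^{O(1)}$. For small $\eta$, both conclusions contradict the hypothesis.

Finally, the word problem is a special case of each of (I), (II) and (VI).
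\end{proof}

\begin{remark}
For problems (I) and (IV), the length of the output gives an unconditional bound. Take $n\ge\log_2r$, take $\sigma$ empty, and impose only the relations (R1). The rows, of which there are at least $2^n$, are then linearly independent in $\mathcal R$. So the group constructed in Theorem~\ref{th:lower} contains an elementary abelian subgroup $\x_{12}(J^2)$ of rank at least $2^n$. Its presentation has length $(n+r)^{O(1)}$, while every Mal'cev basis has at least $2^n=r^{\Omega(c)}$ terms.
\end{remark}

\end{document}
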